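\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\bn}{\bar\nabla}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\pH}{\widetilde{\mathbb{H}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cyc}{\mathfrak{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

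\begin{document}
\title[Nearly pseudo-K\"ahler ten-manifolds]{A short proof of the structure theorem for nearly pseudo-K\"ahler ten-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sch\"afer's theorem that nice nearly pseudo-K\"ahler manifolds of dimension ten are products or twistor spaces. The proof does not need his assumption of decomposability. Over a para-quaternionic base the global form of the theorem requires the twistor foliation to be a fibration. We show by a complete and simply connected example that this condition cannot be omitted.
\end{abstract}

\maketitle

\section*{Introduction}
The study of nearly K\"ahler manifolds of small dimension goes back to Gray \cite{G}. After the work of Belgun and Moroianu \cite{BM} in dimension six, Nagy \cite{N1} proved that a complete, simply connected, non-K\"ahler nearly K\"ahler ten-manifold either has a K\"ahler surface as a factor or is the twistor space of a positive quaternionic K\"ahler manifold.

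Sch\"afer \cite{S} took up the question for indefinite metrics, where para-quaternionic K\"ahler manifolds provide further examples. His main result \cite[Theorem A]{S} asserts that the universal cover of a \emph{nice} and \emph{decomposable} (Definition \ref{nice}) nearly pseudo-K\"ahler ten-manifold is a product or a twistor space. We prove it in the following form, without assuming decomposability. A foliation is called \emph{simple} if its leaves are the fibers of a submersion onto a manifold.

\medskip\noindent
{\bf Theorem A.} {\it Let $(M^{10},J,g)$ be a complete nice nearly pseudo-K\"ahler manifold with universal cover $\tilde M$. Then one of the following holds.
\begin{itemize}
\item[(i)] $\tilde M$ is the product of a pseudo-K\"ahler surface and a strict nearly pseudo-K\"ahler six-manifold.
\item[(ii)] $\tilde M$ is the twistor space of an eight-dimensional quaternionic (pseudo-)K\"ahler manifold.
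\item[(iii)] $\tilde M$ carries a canonical foliation by complete hyperbolic surfaces. The local leaf spaces are eight-dimensional para-quaternionic K\"ahler manifolds, and $\tilde M$ is locally isomorphic to their twistor spaces. It is globally the twistor space of such a manifold if and only if the foliation is simple.
\end{itemize}
The twistor spaces carry their canonical nearly pseudo-K\"ahler structures. Without completeness, $M$ is still locally isomorphic to such a product or twistor space.}
\medskip

Two conditions appear here which are not written in \cite[Theorem A]{S}, and neither can be dropped. The first is completeness. It is assumed in the splitting theorem from which \cite{S} deduces the result, and removing a point from a twistor space shows that it is needed. The second is the simplicity in (iii). In \cite[Section 5.3]{S} the fibration is obtained from the compactness of the leaves, after replacing $g$ by $-g$ if necessary. In case (iii), however, the leaves are hyperbolic for both signs of $g$. The unconditional global statement is in fact false.

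\medskip\noindent
{\bf Theorem B.} {\it There is a complete, simply connected, nice and decomposable nearly pseudo-K\"ahler ten-manifold which is neither a product as in {\rm(i)} nor the twistor space of a (para-)quaternionic K\"ahler manifold.}
\medskip

The proof of Theorem A occupies the first four sections. Section 1 derives two known facts from the first Bianchi identity. In Section 2 we dualize the torsion to a bivector, as in \cite{S}, and take the Fitting decomposition of the associated endomorphism. This replaces the normal forms for three-forms and the computation of $r=Ric-Ric^*$ in \cite{S}, and it makes decomposability unnecessary. Section 3 fixes the notation for twistor spaces.

Section 4 constructs the twistor structure. The quaternionic relations are obtained in \cite{N1,S} by differentiating the curvature form of a line bundle. Alexandrov \cite{A} obtains them for definite metrics from the invariance of the torsion under the curvature, using a contraction and a diagonalization. We use the same invariance for a single curvature operator, which takes one commutator and works in every signature. For definite metrics the passage to the leaf space is treated in \cite{A} and by Stecker \cite{St}; see \cite{CMS,MS} for general parallel skew torsion. We read the formula $\bn_VX=T(V,X)$ for basic fields, which is used in \cite{St}, as a description of the pulled-back Levi-Civita connection of the base. The parallel quaternionic structure and the differential of the twistor map of \cite{S} then follow at once, without local sections, connection forms or an inverse twistor construction.

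Section 5 proves Theorem B and is not used for Theorem A.

\section{Nearly pseudo-K\"ahler manifolds}
Manifolds are connected and Hausdorff, and complete means geodesically complete. Scalars are identified with multiples of the identity.

\begin{definition}\label{nice}
An almost pseudo-hermitian manifold $(M,J,g)$ with Levi-Civita connection $\n$ is \textsf{nearly pseudo-K\"ahler} if $(\n_XJ)X=0$ for all $X$. It is \textsf{strict} if $\n_XJ\neq0$ for all $X\ne0$, and \textsf{nice} if the three-form $g((\n_\cdot J)\cdot,\cdot)$ has non-zero length everywhere. It is \textsf{decomposable} if $TM$ is the orthogonal sum of the eigenbundles of the tensor $r$ given by $g(rX,Y)=-\tr(\n_XJ\circ\n_YJ)$.
\end{definition}

\subsection{The canonical connection}
The canonical connection is $\bn=\n+\frac12T$, where $T(X,Y)=-J(\n_XJ)Y$. It preserves $g$ and $J$. Its torsion $T$ defines a three-form $T(X,Y,Z)=g(T(X,Y),Z)$ and satisfies
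\begin{equation}\label{type}
T(JX,Y)=T(X,JY)=-JT(X,Y).
\end{equation}
We write $A_X=T(X,\cdot)$. This endomorphism is skew-symmetric, and $A_{JX}=A_XJ=-JA_X$. With $\bar R(X,Y)=[\bn_X,\bn_Y]-\bn_{[X,Y]}$ and $\cyc$ the cyclic sum over $X,Y,Z$, the first Bianchi identity \cite[III.5.3]{KN} reads
\begin{equation}\label{bianchi}
\cyc\,\bar R(X,Y)Z=\cyc\,\big(T(T(X,Y),Z)+(\bn_XT)(Y,Z)\big).
\end{equation}
The next result is due to Kirichenko \cite{K}. That it follows from \eqref{bianchi} by comparing types was noted in \cite{A}. We include a proof valid in any signature.

\begin{Prop}\label{parallel}
The torsion is parallel, $\bn T=0$.
\end{Prop}
\begin{proof}
Complexify, and let $W,X,Y,Z$ be of type $(1,0)$. By \eqref{type}, $T$ and its derivatives vanish on pairs of mixed type and reverse the type of the other pairs, while $\bar R$ preserves types. The two sides of \eqref{bianchi} thus have opposite types, so both vanish. Pairing the right-hand side with $X$ gives $(\bn_XT)(X,Y,Z)=0$. Hence $(\bn_WT)(X,Y,Z)$ is alternating in all four arguments. The three terms of the vanishing cyclic sum are then equal, so they are zero.

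Now apply \eqref{bianchi} to $\bar W,X,Y$ and pair with $Z$. Only $g(\bar R(X,Y)\bar W,Z)=(\bn_{\bar W}T)(X,Y,Z)$ remains. Summing cyclically, $3(\bn_{\bar W}T)(X,Y,Z)=-g(\cyc\,\bar R(X,Y)Z,\bar W)=0$.
\end{proof}

\subsection{Parallel splittings}
By a \textsf{parallel splitting} we mean an orthogonal direct decomposition $TM=\cH\oplus\cV$ into $J$-invariant, $\bn$-parallel sub-bundles. The following lemma is Nagy's \cite[Section 3]{N2}.

\begin{lemma}\label{curv}
For a parallel splitting and $X,Y\in\cH$, $U,V\in\cV$ one has
$$g(T(U,V),T(X,Y))=0,\qquad g(\bar R(U,V)X,Y)=-g([A_U,A_V]X,Y).$$
\end{lemma}
\begin{proof}
Apply \eqref{bianchi} to $U,V,X$ and pair with $Y$. As $\bar R$ preserves $\cV$, this gives
$$g(\bar R(U,V)X,Y)+g([A_U,A_V]X,Y)=g(T(U,V),T(X,Y)).$$
When $X,Y$ are replaced by $JX,JY$, the left-hand side is unchanged and the right-hand side changes sign. So both vanish.
\end{proof}

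\section{The splitting in dimension ten}
\subsection{Linear algebra of the torsion}
\begin{definition}
A parallel splitting is \textsf{twistorial} if $\cV$ has real rank two, $T(\cH,\cH)\subset\cV$, and $A_V$ maps $\cH$ bijectively onto itself for every $0\ne V\in\cV$.
\end{definition}

We regard $T_pM$ as a complex vector space by means of $J$. Then $g$ is the real part of a hermitian form $\langle\cdot,\cdot\rangle$, linear in the first argument. By \eqref{type}, $T$ is the real part of a complex three-form $\rho$. In dimension ten a parallel splitting is twistorial exactly if at each point
\begin{equation}\label{normal}
\rho=(e^1\wedge e^2+e^3\wedge e^4)\wedge e^5
\end{equation}
for some complex bases $e_1,\dots,e_4$ of $\cH$ and $e_5$ of $\cV$. These bases need not be orthonormal.

\begin{Prop}\label{split}
A nice nearly pseudo-K\"ahler ten-manifold has a canonical parallel splitting such that either
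\begin{itemize}
\item[(i)] $\cH$ has real rank four and is the kernel of $X\mapsto A_X$, or
\item[(ii)] the splitting is twistorial.
\end{itemize}
\end{Prop}
\begin{proof}
Choose a complex volume form $\nu$ on $T_pM$ and write $\rho=\varphi\lrcorner\,\nu$ with a complex bivector $\varphi$. The map $\Phi X=\langle\cdot,X\rangle\lrcorner\,\varphi$ is antilinear, and $\langle\Phi X,Y\rangle$ is skew-symmetric in $X,Y$. In an orthonormal complex basis with signs $\epsilon_i$ one has
$$\tr_\bC\Phi^2=-2\sum_{i<j}\epsilon_i\epsilon_j|\varphi_{ij}|^2=c\sum_{k<l<m}\epsilon_k\epsilon_l\epsilon_m|\rho_{klm}|^2,\qquad c\neq0,$$
where the second equality comes from passing to complementary indices. The last sum is a non-zero multiple of the squared length of $\n J$. So $\Phi$ is not nilpotent.

Consider the Fitting decomposition
$$T_pM=\cH\oplus\cV,\qquad \cH=\im\Phi^{10}\neq0,\qquad\cV=\ker\Phi^{10}.$$
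It is complex and orthogonal, since $\Phi^{10}$ is complex linear and symmetric. Another choice of $\nu$ multiplies $\Phi^2$ by a positive number. The decomposition therefore depends only on $g$, $J$ and $T$, and by Proposition \ref{parallel} it defines a parallel splitting. As $\Phi$ preserves both summands and is invertible on $\cH$, we have $\varphi=\varphi_\cH+\varphi_\cV\in\Lambda^2\cH\oplus\Lambda^2\cV$ with $\varphi_\cH$ non-degenerate. In particular $\dim_\bC\cH$ is $2$ or $4$.

If $\dim_\bC\cH=4$, then $\varphi_\cV=0$ and $\rho$ has the form \eqref{normal}. This is (ii).

If $\dim_\bC\cH=2$, then $\varphi_\cH\lrcorner\,\nu$ is a volume form of $\cV$ and $\varphi_\cV\lrcorner\,\nu\in\Lambda^2\cH^*\otimes\cV^*$. Hence $T(\cV,\cV)$ spans $\cV$ and $T(\cH,\cH)\subset\cV$. Lemma \ref{curv} forces $T(\cH,\cH)=0$, that is $\varphi_\cV=0$. So $\rho$ is a volume form of $\cV$, which gives (i).
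\end{proof}

\subsection{The K\"ahler factor}
\begin{theorem}\label{product}
In case {\rm(i)} of Proposition \ref{split}, $M$ is locally the product of a pseudo-K\"ahler surface and a strict nearly pseudo-K\"ahler six-manifold. If $M$ is complete and simply connected, this holds globally.
\end{theorem}
\begin{proof}
The connections $\n$ and $\bn$ agree on sections of $\cH$. So $\cH$ and $\cV=\cH^\perp$ are non-degenerate and $\n$-parallel. By the theorem of de Rham and Wu \cite{W}, such a pair of distributions is tangent to the factors of a local metric product, and of a global one if $M$ is complete and simply connected. Since $(\n_XJ)Y=0$ as soon as $X$ or $Y$ lies in $\cH$, the structure $J$ is a product as well and the first factor is pseudo-K\"ahler. The second is strict because $\cH$ is the whole kernel of $X\mapsto A_X$.
\end{proof}

\section{Twistor spaces of (para-)quaternionic K\"ahler manifolds}
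Let $(N,h)$ be a pseudo-Riemannian eight-manifold with a parallel bundle $Q$ of skew-symmetric endomorphisms, locally spanned by anti-commuting $J_1$, $J_2$ and $J_1J_2$ with $J_1^2=-1$ and $J_2^2=-\epsilon$. It is called \textsf{quaternionic K\"ahler} if $\epsilon=1$ and \textsf{para-quaternionic K\"ahler} if $\epsilon=-1$. Its \textsf{twistor space} is
$$\cZ=\{I\in Q\mid I^2=-1\}.$$
The fibers are spheres for $\epsilon=1$ and two-sheeted hyperboloids for $\epsilon=-1$. In the second case $\cZ$ may have two components, exchanged by $I\mapsto-I$, and then twistor space means either of them.

The Levi-Civita connection splits $T_I\cZ$ into a horizontal space, identified with the tangent space of $N$, and the vertical space $\{B\in Q\mid BI=-IB\}$. The square of a vertical vector $B$ is a scalar. Define almost complex structures $J^\pm$ and metrics $g_t$, $t\neq0$, as follows. The two spaces are orthogonal, $J^\pm=I$ and $g_t=h$ on the horizontal one, and on the vertical one
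$$J^\pm B=\pm IB,\qquad g_t(B,B)=-tB^2.$$
The bundle $Q$ is flat exactly if the scalar curvature of $h$ vanishes. Otherwise $(J^+,g_{t_0})$ is pseudo-K\"ahler for one value $t_0$; see \cite[Chapter 14]{Be} and \cite{AC}. The \textsf{canonical nearly pseudo-K\"ahler structure} is then by definition $(J^-,g_{t_0/2})$, as in \cite{N1,S}.

\section{Twistorial splittings}
In this section $M^{10}$ is a nearly pseudo-K\"ahler manifold with a twistorial splitting $TM=\cH\oplus\cV$. We regard $I=J|_\cH$ and the $A_V$, $V\in\cV$, as endomorphisms of $\cH$. Since $\cV$ is a complex line, $g$ is definite on $\cV$, and $T(\cV,\cV)=0$ by \eqref{type}.

\subsection{The quaternionic relations}
\begin{Prop}\label{square}
There is a constant $\alpha\ne0$ such that $A_V^2=-\alpha\,g(V,V)$ for all $V\in\cV$. The distribution $\cV$ is integrable, with totally geodesic leaves of curvature $4\alpha$.
\end{Prop}
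\begin{proof}
Let $0\neq V\in\cV$ and put $A=A_V$, $R=\bar R(V,JV)$. Lemma \ref{curv} gives $R=-[A,AI]=-2IA^2$ on $\cH$. On the plane $\cV$ we have $R=-4\alpha\,g(V,V)J$, with a number $\alpha$ independent of $V$. Since $T$ is parallel, $R$ is a derivation of $T$, so that $[R,A]=A_{RV}$. This reads
$$-4IA^3=4\alpha\,g(V,V)\,IA.$$
As $A$ is invertible, $A^2=-\alpha\,g(V,V)$ and $\alpha\ne0$. The function $\alpha$ is constant because $T$, $g$ and the splitting are parallel. Finally $\n_UV=\bn_UV\in\cV$ for sections $U,V$ of $\cV$. So $\cV$ is integrable and totally geodesic, and the leaves have curvature $g(RJV,V)/g(V,V)^2=4\alpha$.
\end{proof}

Let $\epsilon$ be the sign of $\alpha\,g(V,V)$ for $0\ne V\in\cV$. On each leaf $4\epsilon\alpha g$ is a Riemannian metric of curvature $\epsilon$. Note that $\epsilon$ is the same for $g$ and $-g$.

\subsection{The twistor map}
\begin{theorem}\label{local}
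Let $\pi:M'\to N$ be a surjective submersion of an open set $M'\subset M$ whose fibers are connected integral surfaces of $\cV$. Then $N$ is quaternionic K\"ahler if $\epsilon=1$ and para-quaternionic K\"ahler if $\epsilon=-1$, with non-zero scalar curvature. Moreover $I$ defines a local isomorphism $\phi:M'\to\cZ$ over $N$ from $(J,g)$ to the canonical nearly pseudo-K\"ahler structure.
\end{theorem}
\begin{proof}
Identify $\cH$ with $\pi^*TN$ and define a connection on this bundle by
$$D_X=\bn_X\quad(X\in\cH),\qquad D_V=\bn_V-A_V\quad(V\in\cV).$$
If $X$ is basic, i.e.\ the horizontal lift of a vector field on $N$, then $[V,X]$ is vertical. The horizontal part of $\bn_VX-\bn_XV-[V,X]=A_VX$ then says $D_VX=0$. Thus $D$-parallel transport along a fiber is the identity of the tangent space of $N$, and every $D$-parallel tensor or bundle of tensors descends to $N$.

This applies to $g|_\cH$, since $A_V$ is skew-symmetric, and gives a metric $h$ on $N$. It also applies to the bundle spanned by $I$, $A_V$ and $IA_V=-A_{JV}$, which is $\bn$-parallel and, by Proposition \ref{square}, closed under commutators. We obtain a bundle $Q$ on $N$ with the algebraic properties of Section 3. For basic $X,Y$ the vector $T(X,Y)$ is vertical, so $D_XY$ is the horizontal part of $\n_XY$. For a pseudo-Riemannian submersion this is the lift of the Levi-Civita derivative of the base \cite[Chapter 7]{ON}. Hence $D=\pi^*\n^h$, and $Q$ is parallel.

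The section $I$ of $\pi^*Q$ is a map $\phi:M'\to\cZ$ over $N$, and the vertical part of $d\phi$ is $DI$. Since $\bn I=0$,
$$D_XI=0,\qquad D_VI=-[A_V,I]=2IA_V.$$
So $d\phi$ maps $\cH$ onto the horizontal space, and $d\phi(V)=2IA_V$. It follows that $d\phi(JV)=-I\,d\phi(V)$ and $d\phi(V)^2=-4\alpha\,g(V,V)$. Therefore $\phi$ is a local diffeomorphism with
$$\phi^*J^-=J,\qquad\phi^*g_{1/(4\alpha)}=g.$$

It remains to check the normalization. For horizontal fields the vertical part of $[X,Y]$ is $-T(X,Y)$, so $Q$ is not flat. Let $\omega^\cH,\omega^\cV$ be the two parts of $g(J\cdot,\cdot)$. The fundamental form of $(J^+,g_{s/(4\alpha)})$ pulls back to the $\bn$-parallel form $\beta=\omega^\cH-s\,\omega^\cV$. As the three-form $T$ has two horizontal arguments and one vertical argument, we get for arbitrary $X,Y,Z$
$$d\beta(X,Y,Z)=\cyc\,\beta(T(X,Y),Z)=(2-s)\,g((\n_XJ)Y,Z).$$
The pseudo-K\"ahler metric thus belongs to $s=2$, that is $t_0/2=1/(4\alpha)$.
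\end{proof}

\begin{theorem}\label{global}
Let $M$ be complete. Then $M$ is a twistor space with its canonical nearly pseudo-K\"ahler structure if and only if the foliation $\cV$ is simple. For $\epsilon=1$ this is always the case.
\end{theorem}
\begin{proof}
The leaves are totally geodesic, hence complete, and they are oriented by $J$. For $\epsilon=1$ they are therefore spheres. By Reeb's stability theorem \cite[Section 2.3]{MM}, a compact simply connected leaf has arbitrarily small neighborhoods which are unions of leaves and are foliated as products. So the leaf space is a Hausdorff manifold and the foliation is simple.

If the foliation is simple, apply Theorem \ref{local} with $M'=M$. On each leaf $\phi$ is a local isometry from a complete surface to a sphere or to one sheet of a hyperboloid. It is thus a covering of a simply connected surface, hence bijective. So $\phi$ is an open embedding. For $\epsilon=1$ it is onto. For $\epsilon=-1$, $\cZ$ is the disjoint union of $\phi(M)$ and $-\phi(M)$, so $\phi(M)$ is a component.

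Conversely, let $M$ be a twistor space. The tautological structure $I$ is parallel in horizontal directions, so $(\n_XJ)Y$ is vertical for horizontal $X,Y$. Thus $\rho$ vanishes on the horizontal complex hyperplane $\ker\theta$, that is $\theta\wedge\rho=0$. By \eqref{normal} this forces $\theta\in\bC e^5$. The twistor fibers are therefore tangent to $\cV$. If they have two sheets, the leaves are the fibers over a double cover of the base. In either case $\cV$ is simple.
\end{proof}

Submersions as in Theorem \ref{local} exist near every point. Hence Proposition \ref{split} and Theorems \ref{product}, \ref{local} and \ref{global} prove {\bf Theorem A}.

\begin{remark}\label{r}
For a twistorial splitting, Proposition \ref{square} and $g(rX,Y)=-\tr(A_XA_Y)$ give $r=8\alpha$ on $\cV$ and $r=4\alpha$ on $\cH$. Here one uses that $A_X$ exchanges $\cH$ and $\cV$ for $X\in\cH$. Since $\tr r$ is the squared length of $\n J$, such a manifold is strict, nice and decomposable.
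\end{remark}

\section{A complete example which is not a twistor space}
The example comes from para-quaternionic reduction, see \cite{GL,V}, carried out on the split three-Sasakian pseudo-sphere of \cite{DJS}. We reduce by a rotation combined with a nilpotent generator; such groups are used in the quaternionic case in \cite{BCGP}. The mechanism is that of the Taub--NUT space-time \cite{Mi}, where a non-compact symmetry becomes periodic on a simply connected manifold. All properties are verified directly.

\subsection{The manifold}
Equip $\bC^4$ and $\bC^2$ with the standard hermitian forms of signature $(3,1)$ and $(1,1)$. A star denotes the adjoint for these forms, and $C_0$ is the trace-free part of $C\in\mathrm{End}(\bC^2)$. The para-quaternions are the real subalgebra $\pH=\bR\oplus\su(1,1)$ of $\mathrm{End}(\bC^2)=\pH\oplus i\pH$, and the projection onto $\pH$ is
$$\pr C=\tfrac12\Re\tr C+\tfrac12(C-C^*)_0.$$
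Write $\pH=\bR\oplus\bR\bi\oplus\fm$, where $\bi=\mathrm{diag}(i,-i)$ and $\fm$ consists of the off-diagonal elements. The first and last components of $c\in\pH$ are denoted by $\Re c$ and $c_\fm$.

Fix a null vector $0\ne\ell\in\bC^4$ and put $n=\ell\ell^*$, so that $n^2=0$. The right $\pH$-module $\mathrm{Hom}(\bC^2,\bC^4)$ carries the non-degenerate $\pH$-hermitian form
$$(x,y)=2\pr\big(x^*(1+n)y\big),$$
for which $\xi=i(1-n)$ is skew. Put $z=\ell^*x$ and $q=-zz^*\in\bR$. The expression $(x,\xi x)=2i(x^*x)_0$ vanishes exactly if $x^*x$ is a real scalar $\sigma$. In that case $(x,x)=2\sigma-q$ and $(\xi x,\xi x)=2\sigma+q$. Let
$$L=\{x\mid x^*x=\sigma>0,\ 2\sigma-q=1\}.$$
For $x\in L$ the plane $(\im x)^\perp$ is positive definite. In particular $z\neq0$. The component $\ell'=\ell-xz^*/\sigma$ of $\ell$ in this plane has $|\ell'|^2=q/\sigma$. Hence
\begin{equation}\label{pos}
q\ge0,\qquad|\ell'|^2<2,\qquad f:=(\xi x,\xi x)=1+2q=4\sigma-1\ge1.
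\end{equation}
So $L$ is an open and closed part of the level set $(x,x)=1$, $(x,\xi x)=0$, and these equations are regular along $L$. With the non-degenerate $\pH$-module $\cD=(x\pH\oplus\xi x\pH)^\perp$ of real dimension eight,
$$T_xL=\cD\oplus x\fm\oplus\bR x\bi\oplus\bR\xi x.$$
The groups $\bR$ and $SU(1,1)$ act on $L$, by $e^{t\xi}=e^{it}(1-itn)$ from the left and by multiplication from the right. Let $U(1)=\exp(\bR\bi)$.

\begin{lemma}\label{mfd}
The group $\bR\times U(1)$ acts freely and properly on $L$. The quotient $M$ is a simply connected ten-manifold.
\end{lemma}
\begin{proof}
Choose $k\in\bC^4$ with $k^*\ell=1$ and put $w=k^*x$. Then $e^{t\xi}$ sends $(z,w)$ to $e^{it}(z,w-itz)$. It therefore adds $t$ to the $U(1)$-invariant function $\Im(z_1\bar w_1+z_2\bar w_2)/(|z_1|^2+|z_2|^2)$. As $U(1)$ acts freely, the first claim follows, and $L/U(1)\cong\bR\times M$.

The isometric embeddings $\bC^2\to\bC^4$ form the space $U(3,1)/U(2)$. So $x\mapsto x/\sqrt\sigma$ identifies $L/U(1)$ with the subset $\{q<2\}$ of $U(3,1)/(U(2)\times U(1))$. This homogeneous space is homotopy equivalent to $(U(3)\times U(1))/(U(2)\times U(1))=S^5$. A one-parameter subgroup of $U(3,1)$ which multiplies $\ell$ by $e^t$ multiplies $q$ by $e^{-2t}$. For $t\geq0$ it preserves $\{q<2\}$, and it eventually moves any compact set into this subset. Hence $\{q<2\}$ is connected and simply connected.
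\end{proof}

\subsection{The nearly pseudo-K\"ahler structure}
Vector fields on $M$ correspond to invariant sections $E=X+xV$, $F=Y+xW$ of $\cD\oplus x\fm$. With $\partial$ the flat derivative, define
$$g(E,F)=\Re(X,Y)+\tfrac12\Re(V^*W),\qquad JE=X\bi-xV\bi,\qquad\bn_EF=(\partial_EY)^\cD+x\,\partial_EW.$$

\begin{lemma}\label{nk}
$(M,J,g)$ is nearly pseudo-K\"ahler with canonical connection $\bn$. The splitting $\cH=\cD$, $\cV=x\fm$ is twistorial with $\epsilon=-1$, and $\cV$ has a leaf which is not simply connected.
\end{lemma}
\begin{proof}
The connection $\bn$ preserves $g$, $J$ and the splitting. Since $(x,\partial_EY)=-(X,Y)$, the component of $\partial_EF$ in $\cD\oplus x\fm$ is $\bn_EF+XW-x(X,Y)_\fm$. So the torsion of $\bn$ is
$$T(E,F)=YV-XW+2x(X,Y)_\fm.$$
It is a three-form, because $g(T(X,Y),xV)=\Re(V^*(X,Y))=g(T(xV,X),Y)$. It satisfies \eqref{type}, because $\bi$ anti-commutes with $\fm$. Hence $\n=\bn-\frac12T$ and $(\n_EJ)F=JT(E,F)$, which proves the first claim. Next, $A_{xV}X=XV$, and $V^2>0$ for $0\neq V\in\fm$. This proves the second.

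The leaves are the images of the $SU(1,1)$-orbits. The map $\gamma\,U(1)\mapsto[x\gamma]$ is a local isometry from the hyperbolic plane $SU(1,1)/U(1)$, suitably scaled, to the leaf through $[x]$. So it is a covering. Choose $x\in L$ with $\ell\in\im x$. Then $q=0$, $\sigma=\frac12$ and $\ell=2xz^*$, so
$$e^{2\pi\xi}x=x-2\pi i\,\ell z=x\gamma,\qquad\gamma=1-4\pi i\,z^*z.$$
Here $iz^*z$ is a non-zero nilpotent element of $\su(1,1)$. Thus $\gamma$ lies in $SU(1,1)$ but not in $U(1)$, and the covering is not injective.
\end{proof}

\subsection{Completeness}
\begin{Prop}\label{complete}
$(M,g)$ is complete.
\end{Prop}
\begin{proof}
\emph{The equation.} The connections $\n$ and $\bn$ have the same geodesics. A geodesic thus lifts to a curve in $L$ with velocity $X-xp$, where $X\in\cD$, $\dot X\perp\cD$, and $p\in\fm$ is constant. After replacing $x$ by $xe^{tp}$ we have $\dot x\in\cD$ and $\ddot x-\dot xp\perp\cD$. Then $\kappa=(\dot x,\dot x)$ is constant. Differentiating $(x,\dot x)=(\xi x,\dot x)=0$ gives the remaining components of $\ddot x$. With $m=(\dot x^*\dot x)_0$ we find
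\begin{equation}\label{geo}
\ddot x=\dot xp-\kappa x-\tfrac2f(1-n)xm,\qquad\ddot z=\dot zp-\kappa z-\tfrac2fzm.
\end{equation}
As $L$ is closed, it suffices to bound $x$ and $\dot x$ on bounded time intervals.

Put $S=(z^*\dot z-\dot z^*z)_0$. The condition $\dot x\in\cD$ gives the first of the following identities, and the second follows from the definition of $S$:
\begin{equation}\label{hor}
x^*\dot x=-\pr(z^*\dot z)=\tfrac14\dot q-\tfrac12S,\qquad zS=\tfrac12\dot q\,z-q\dot z.
\end{equation}

\emph{First integrals.} We use that $CC'+C'C=\tr(CC')$ for trace-free $2\times2$ matrices. By \eqref{hor}, the matrix $B=x^*(1-n)\dot x$ has $\tr(B+B^*)=\dot f$ and $(B-B^*)_0=-2S$. Equation \eqref{geo} gives $\dot m=[m,p]-\frac2f(B^*m+mB)_0$ and $\dot S=(z^*\dot zp+p\dot z^*z)_0-\frac2f[z^*z,m]$. These become
\begin{equation}\label{lax}
\tfrac{d}{dt}(fm)=[m,fp+2S],\qquad\tfrac{d}{dt}(fp+4S)=2[S,p]-\tfrac8f[z^*z,m].
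\end{equation}
By \eqref{lax} and \eqref{geo} the following three quantities are constant:
\begin{equation}\label{int}
f^2\tr m^2,\qquad f\tr\big(m(fp+4S)\big),\qquad\Im(2\dot zz^*-zpz^*).
\end{equation}

\emph{Bounds for the scalars.} Let $y=\dot x-xx^*\dot x/\sigma$ be the component of $\dot x$ in the definite plane $(\im x)^\perp$, and let $\tau=\tr y^*y$. From \eqref{hor}, and since $c^*c$ is a scalar for $c\in\pH$,
$$\dot z=2\sigma\,\ell^*y,\qquad m=y^*y-\tfrac12\tau.$$
In terms of the columns of $y$ we have $yy^*=y_1y_1^*-y_2y_2^*$. This self-adjoint operator of $(\im x)^\perp$ thus has eigenvalues $\mu_1\ge0\ge\mu_2$, and $\tr m^2=\frac12(\mu_1-\mu_2)^2$. The first integral shows that $yy^*$ and $\tau$ are $O(1/f)$. Here and below the implied constants depend only on the geodesic. By \eqref{pos} it follows that $|y\dot z^*|=2\sigma|yy^*\ell'|=O(1)$. Put $b=1+|yz^*|$ and $u=zmz^*$. Then
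\begin{equation}\label{est}
\begin{gathered}
\dot zz^*=O(fb),\qquad\dot z\dot z^*=O(f),\\
u=|yz^*|^2+O(1),\qquad\dot zmz^*=O(b),\qquad\dot zm\dot z^*=O(1).
\end{gathered}
\end{equation}
In particular $\dot f=O(fb)$ and $\tr(mS)=O(b)$. Since $zpz^*$ is imaginary, the other two integrals in \eqref{int} give
\begin{equation}\label{est2}
\tr(mp)=O(b/f),\qquad zpz^*=O(fb).
\end{equation}

The squares $p^2$ and $m^2=O(f^{-2})$ are scalars, and
$$(zpmz^*)(zmpz^*)=p^2m^2q^2-m^2(zpz^*)^2-p^2u^2+u\,(zpz^*)\tr(mp).$$
This identity holds for any trace-free $p,m$, any row $z$ and any column $z^*$. By conjugation, scaling and continuity it suffices to check it for $z=(1,0)$ and $z^*=(1,0)^t$, where it is immediate. Its left-hand side is $-|zmpz^*|^2$ and its right-hand side is $O(b^4)$. So $z[m,p]z^*=O(b^2)$. Now \eqref{lax} and \eqref{hor} yield
$$\tfrac d{dt}(f^2u)=2f(f+2q)\Re(\dot zmz^*)+f^2z[m,p]z^*=O(f^2b^2).$$
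For a large constant $c$ the function $\Lambda=f^2(u+c)$ satisfies $\Lambda\ge\frac12f^2b^2$, hence $\dot\Lambda=O(\Lambda)$. On a bounded time interval $f$ and $b$ are therefore bounded, and so are all the scalars in \eqref{est} and \eqref{est2}.

\emph{Conclusion.} For $e\in\{z,\dot z\}$ we have $epm=\tr(mp)e-emp$ and
$$e[m,S]=(emz^*)\dot z-(em\dot z^*)z-(ez^*)\dot zm+(e\dot z^*)zm.$$
By \eqref{geo} and \eqref{lax}, the four rows $z,\dot z,zm,\dot zm$ thus satisfy a linear system of differential equations with bounded coefficients. So they are bounded, and with them $S$. Then \eqref{lax} is a linear equation with bounded coefficients for $fm$, so $m$ is bounded. Finally \eqref{geo} is such an equation for $x$, which bounds $x$ and $\dot x$.
\end{proof}

By Lemmas \ref{mfd} and \ref{nk}, Proposition \ref{complete} and Remark \ref{r}, the manifold $M$ is complete, simply connected, nice and decomposable. It is strict, so it has no pseudo-K\"ahler factor. If it were a twistor space, the proof of Theorem \ref{global} would show that all leaves of $\cV$ are simply connected, contrary to Lemma \ref{nk}. This proves {\bf Theorem B}.

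\end{document}
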